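\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{$3d$ steady quasi-Einstein manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete $3d$ steady $m$-quasi-Einstein manifolds with $\Ric\ge0$ whose potential has a critical point. Apart from those covered by the product of the Schwarzschild plane and a line, there are none for $1<m<8$, and for $m\ge 8$ the only one up to scaling is B\"ohm's rotationally symmetric solution. No noncollapsing is assumed. We also prove, in every dimension $n\ge3$ and without any curvature assumption, that B\"ohm's solution is determined by its asymptotic cone when $m>4(n-1)/(n-2)$.
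\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $m>1$ be a real number. A \emph{steady $m$-quasi-Einstein manifold} is a connected complete Riemannian manifold $(M^n,g)$ without boundary, together with a nonconstant function $u>0$ such that
\begin{equation}\label{qe}
u\Ric=m\nabla^2u .
\end{equation}
The function $u\Delta u+(m-1)|\nabla u|^2$ is then constant \cite{KK} and positive \cite{Ca}. We normalize $u$ by
\begin{equation}\label{mu}
u\Delta u+(m-1)|\nabla u|^2=m-1,
\end{equation}
and \emph{scaling} will mean $(g,u)\mapsto(\lambda^2g,\lambda u)$. If $m$ is an integer and $(N^m,g_N)$ has $\Ric=(m-1)g_N$, these equations say that $g+u^2g_N$ is Ricci-flat. Their classification goes back to Besse \cite[Chapter 9]{Be}. In dimension $2$ the solution is the \emph{Schwarzschild plane}, on which $|\nabla u|^2=1-(u/\min u)^{1-m}$. In each dimension $n\ge3$, B\"ohm \cite{Bo} found a rotationally symmetric solution on $\mathbb R^n$, unique up to scaling (see also \cite{HPW}). With $f=-m\log u$ and $m\to\infty$, \eqref{qe} becomes the equation of steady gradient Ricci solitons, and these two examples correspond to the cigar and to the Bryant soliton.

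B\"ohm's solution has a conical end. Let $h$ be the round metric on $S^{n-1}$ with $\Ric=(n+m-2)h$. We call
\[
g_C=dr^2+r^2h,\qquad u=ar,\qquad a^2=\frac{m-1}{n+m-2},
\]
the \emph{round cone}. It solves \eqref{qe} and \eqref{mu} for $r>0$.

\begin{defi}\label{ac}
$(M,g,u)$ is asymptotic to the round cone if the complement of a compact set can be identified with $(r_0,\infty)\times S^{n-1}$ so that, for some $\epsilon>0$ and all $k\ge0$,
\[
|\nabla^k(g-g_C)|+|\nabla^k(u/r-a)|=O(r^{-\epsilon-k}).
\]
\end{defi}

For solitons, Brendle \cite{Br2} proved Perelman's conjecture that a nonflat $\kappa$-noncollapsed $3d$ steady soliton is the Bryant soliton. Noncollapsing cannot be dropped, since Lai's flying wings \cite{La} have positive curvature and a critical point. Brendle \cite{Br3} also characterized the Bryant soliton in higher dimensions by its asymptotics and positive sectional curvature. Recently Chan and Lai \cite{CL} removed the curvature assumption by means of the positive mass theorem.

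For finite $m$, the symmetry results known to us all impose a condition on the conformal curvature. He--Petersen--Wylie \cite{HPW} and Catino--Mantegazza--Mazzieri--Rimoldi \cite{CMMR} treated the locally conformally flat case. Ranieri--Ribeiro \cite{RR} treated the Bach-flat case for $n\ge4$, assuming $\Ric>0$ and the existence of a critical point of $u$. This leaves open the analogue of Perelman's problem: must a positively curved $3d$ steady quasi-Einstein manifold be B\"ohm's solution, or are there flying wings for finite $m$? We answer this for every $m>1$ when $u$ has a critical point.

\begin{theo}\label{main}
Let $(M^3,g,u)$ be a steady $m$-quasi-Einstein manifold with $\Ric\ge0$, and suppose that $u$ has a critical point. Then one of the following holds.

(i) $m\ge8$, and $(M,g,u)$ is B\"ohm's solution up to scaling.

(ii) The universal cover is the product of the Schwarzschild plane and a line, and $u$ is constant along the line.
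\end{theo}

The bound $m\ge8$ is sharp, because B\"ohm's solution has positive sectional curvature in that range.

\begin{cor}\label{coro}
A $3d$ steady $m$-quasi-Einstein manifold with $\Ric>0$ and a critical point of $u$ exists if and only if $m\ge8$. It is then unique up to scaling and rotationally symmetric.
\end{cor}

For $m>8$, Theorem \ref{main} rests on the following result, which needs no assumption on curvature or topology. Put $m_n=4(n-1)/(n-2)$, so that $m_3=8$.

\begin{theo}\label{cone}
Let $n\ge3$, and suppose that
\begin{equation}\label{range}
m>m_n\qquad\text{or}\qquad (n,m)=(3,8).
\end{equation}
Then a steady $m$-quasi-Einstein manifold $(M^n,g,u)$ that is asymptotic to the round cone is B\"ohm's solution up to scaling.
\end{theo}

Thus B\"ohm's Ricci-flat metric on $\mathbb R^n\times N^m$ is unique among warped products with the same asymptotics if $n=3$, $m\ge8$; if $n=4$, $m\ge7$; if $n=5,6$, $m\ge6$; and if $n\ge7$, $m\ge5$. The integer pairs with $m=m_n$ are $(n,m)=(3,8),(4,6),(6,5)$. They are the cases in which Dancer and Wang \cite{DW} found B\"ohm's metric explicitly.

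The closest earlier result to Theorem \ref{cone} is the theorem of Chan and Lai \cite{CL}, of which it is the counterpart for finite $m$. We too use the positive mass theorem. We follow the scheme developed for static stars by Beig--Simon \cite{BS} and Lindblom--Masood-ul-Alam \cite{LM}, after Bunting--Masood-ul-Alam \cite{BM}: compare $|\nabla u|^2$ with a model, and then make a conformal change. Our Bochner identity is in the spirit of Robinson \cite{Ro} and Brendle \cite{Br1}. For finite $m$ the asymptotic cone does not determine the scale of the model. We have to extract the scale from the decay of $|\nabla u|^2-a^2$, and the two signs required by the scheme both come from \eqref{range}.

Section 1 contains the Bochner identity and the equations of the level sets of $u$. In Section 2 we construct the rotationally symmetric models. In Section 3 we match a conical end with one of them and prove the gradient estimate. These three sections apply in any dimension. In Section 4 we turn to dimension $3$, where the Gauss--Bonnet theorem rules out collapsing and every blow-down is the round cone. The main results are deduced in Section 5.

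\section{A Bochner identity}

Throughout the paper we write
\begin{gather*}
p=n-1,\qquad E=n+m-2,\qquad \beta=2E/n,\\
W=|\nabla u|^2,\qquad F=u\Delta u=(m-1)(1-W),\qquad \eta=1-W/a^2 .
\end{gather*}
The scalar curvature is $R=mF/u^2$, and
\[
F-pW=Ea^2\eta,\qquad F+W=a^2\big(n+(m-2)\eta\big).
\]
The operator $L=\Delta+mu^{-1}\langle\nabla u,\nabla\,\cdot\,\rangle$ is symmetric for the measure $u^m dv$. A circle denotes the trace-free part, and we set
\[
T=(\nabla^2u+u^{-1}du\otimes du)^\circ .
\]
Both $\eta$ and $T$ vanish on the round cone.

\begin{lem}\label{boch}
On a steady $m$-quasi-Einstein manifold,
\begin{equation}\label{key}
L\eta+\beta\,\frac{F+W}{u^2}\,\eta=-\frac2{a^2}|T|^2 .
\end{equation}
\end{lem}

\begin{proof}
Insert $\Delta u=F/u$ and $\Ric(\nabla u,\nabla u)=m\langle\nabla u,\nabla W\rangle/2u$ in Bochner's formula. This gives
\begin{equation}\label{bochW}
\Delta W+\frac{m-2}{u}\langle\nabla u,\nabla W\rangle=2|\nabla^2u|^2-\frac{2FW}{u^2}.
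\end{equation}
Expanding $|T|^2$, we find
\[
|\nabla^2u|^2=|T|^2-\frac{\langle\nabla u,\nabla W\rangle}{u}+\frac{F^2+2FW-pW^2}{nu^2}.
\]
Hence $LW=2|T|^2+2(F-pW)(F+W)/(nu^2)$, which is \eqref{key}.
\end{proof}

On a region foliated by regular level sets $\Sigma_s=\{u=s\}$, put $t=\log u$, $\phi=|\nabla u|$ and $\nu=\nabla u/\phi$. We identify the level sets by the flow of $\partial_t=u\nabla u/W$, and a prime denotes $\partial_t$. Write
\[
g=\frac{du^2}{W}+\frac{u^2}{a^2}\,h_t,\qquad A=\frac\phi u\,(z\,{\rm Id}+U),\qquad \operatorname{tr}U=0,
\]
where $A$ is the shape operator. Finally, let
\[
\cN[\eta]=(1-\eta)\eta''+E\eta'+\beta\eta\big(n+(m-2)\eta\big)+\frac n{2p}(\eta'+\beta\eta)^2 .
\]

\begin{lem}\label{level}
The following equations hold, where $d$, $\Delta_t$, $\nabla_t$, $\dv_t$ and the norms refer to $h_t$:
\begin{gather}
z=1+\frac{E\eta+\eta'/2}{p(1-\eta)},\qquad h_t'=2(z-1)h_t+2h_t(U\cdot,\cdot),\label{z}\\
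\cN[\eta]+\Delta_t\eta=-\frac{3|d\eta|^2}{2(1-\eta)}-2(1-\eta)^2|U|^2,\label{scal}\\
\dv_t(\phi U)=(p-1)\,d(\phi z)+m\,d\phi,\label{cod}\\
U'+\Big(pz+m-1+\frac{\phi'}\phi\Big)U=\frac{a^2}W\Ric^\circ(h_t)-\frac{a^2}\phi(\nabla_t^2\phi^{-1})^\circ.\label{ric}
\end{gather}
\end{lem}

\begin{proof}
Let $H=p\phi z/u$ be the mean curvature. Then \eqref{z} follows from $\Delta u=\nu(\phi)+\phi H$ and the definition of $A$. Using $\nabla_\nu\nu=\nabla^\Sigma\log\phi$, we compute
\begin{align*}
a^{-2}u^2L\eta&=(1-\eta)\eta''+E\eta'+\Delta_t\eta+\frac{|d\eta|^2}{2(1-\eta)},\\
2a^{-4}u^2|T|^2&=\frac n{2p}(\eta'+\beta\eta)^2+\frac{|d\eta|^2}{1-\eta}+2(1-\eta)^2|U|^2 .
\end{align*}
So \eqref{scal} is \eqref{key}. Equation \eqref{cod} is the Codazzi equation $\dv A-dH=\Ric(\nu,\cdot)=m\,d\phi/u$. The Riccati and Gauss equations give
\[
\partial_uA=-\nabla_\Sigma^2\phi^{-1}+\phi^{-1}\big(\Ric_\Sigma-\Ric|_\Sigma-HA\big).
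\]
Since $\Ric|_\Sigma=m\phi A/u$, the trace-free part of this is \eqref{ric}.
\end{proof}

\section{Rotationally symmetric models}

We assume \eqref{range} in this section and the next. Let
\[
q(y)=y^2-Ey+2E,\qquad b=\sqrt{E/(n-2)} .
\]
The inequality $m>m_n$ is equivalent to $(n-2)E>n^2$, and to $(n-2)b>n$. Moreover
\[
q(\beta)=\frac{2E}{n^2}\big(n^2-(n-2)E\big),\qquad q\big((n-2)b\big)=E\big(n-(n-2)b\big).
\]
Therefore $q$ has two real roots, which satisfy
\begin{equation}\label{roots}
0<\alpha_1<\beta\le\alpha_2<E,\qquad (n-2)b<\alpha_2 .
\end{equation}
Equality $\beta=\alpha_2$ occurs only for $(n,m)=(3,8)$, where $\alpha_1=b=3$ and $\alpha_2=6$.

\subsection{The radial equation}

We first record a consequence of Levinson's theorem \cite[Chapter 3, Section 8]{CoL}.

\begin{lem}\label{lev}
Suppose that $w''+(E+a_1)w'+(2E+a_0)w=f$, where $a_0,a_1$ decay exponentially and $f=O(e^{-\gamma t})$ with $\gamma>\alpha_2$. Then $e^{\alpha_1t}w$ has a finite limit $c$. If $c=0$, then $w=O(e^{-\alpha_2t})$. If $c=0$, $f=0$ and $w\not\equiv0$, then $w'/w\to-\alpha_2$.
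\end{lem}

\begin{proof}
The homogeneous equation has solutions asymptotic to $e^{-\alpha_1t}$ and $e^{-\alpha_2t}$, together with their derivatives. Variation of constants, integrating from $+\infty$, gives a particular solution that is $O(e^{-\gamma t})$.
\end{proof}

The linear part of $\cN[\eta]$ is $\eta''+E\eta'+2E\eta$. So the lemma applies to a function $\eta(t)$ that decays exponentially with two derivatives and has $\cN[\eta]=O(e^{-\gamma t})$, $\gamma>\alpha_2$. It also applies to the difference of two such functions. Let $\eta_*=-p/(m-1)$ be the value of $\eta$ corresponding to $W=1$.

\begin{lem}\label{ode}
The equation $\cN[\eta]=0$ has two solutions with the following properties.

(i) $\eta_+$ is analytic on $[0,\infty)$ and decreases strictly from $1$ to $0$, with $\eta_+'(0)=-\beta$. If $m>m_n$, then $e^{\alpha_1t}\eta_+$ has a positive limit. If $(n,m)=(3,8)$, then $\eta_+=e^{-6t}$.

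(ii) $\eta_-$ is defined on $\mathbb R$ and increases strictly from $\eta_*$ to $0$. Moreover $\eta_-'\to0$ as $t\to-\infty$, and $e^{\alpha_1t}\eta_-$ has a negative limit as $t\to+\infty$.
\end{lem}

\begin{proof}
With $y=-\eta'/\eta$, the equation becomes
\begin{equation}\label{sys}
\eta'=-\eta y,\qquad y'=q(y)+\frac{\eta}{1-\eta}(\beta-y)\Big(E+\frac n{2p}(\beta-y)\Big).
\end{equation}

(i) If $(n,m)=(3,8)$, take $y\equiv\beta$. Otherwise, in terms of $x=1-\eta$,
\[
x\frac{dy}{dx}=-\frac n2(y-\beta)+\frac{q(\beta)}\beta x+O\big(x^2+(y-\beta)^2\big).
\]
This Briot--Bouquet equation has an analytic solution $y=\beta+y_1x+\cdots$, and $y_1<0$ since $q(\beta)<0$. It determines $\eta_+$ near $t=0$. For $0<\eta<1$ we have $y'<0$ when $y=\beta$, and $y'>0$ when $y=\alpha_1$. Thus $\alpha_1<y<\beta<\alpha_2$ for all $t>0$, and Lemma \ref{lev} gives the limit.

(ii) On $y=0$ we have $(1-\eta)y'=2E(1-\eta/\eta_*)$. It follows that $(\eta_*,0)$ is a saddle point of \eqref{sys}, and one branch of its unstable curve enters the rectangle $\eta_*<\eta<0$, $0<y<\alpha_1$. On the sides of this rectangle, $y'>0$ when $y=0$ and $y'<0$ when $y=\alpha_1$. So the branch stays in it, and $\eta$ increases. If $\lim\eta<0$, then $y$ is integrable and $y'$ is bounded, so $y\to0$; but then $y'$ has a positive limit, which is impossible. Hence $\eta\to0$. Since $q>0$ on $[0,\alpha_1)$, we get $y\to\alpha_1$, and Lemma \ref{lev} applies again.
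\end{proof}

By a \emph{model} we mean $\eta\equiv0$, or a translate in $t$ of $\eta_+$ or $\eta_-$. We also regard it as the function $W=a^2(1-\eta(\log u))$ on an interval $I$. This interval has the form $[u_0,\infty)$ for translates of $\eta_+$, and is $(0,\infty)$ otherwise.

Each model defines a solution of \eqref{qe}. Indeed, where $W>0$, define $z$ by \eqref{z} and $G$ by
\[
p(p-1)G=p(p-1)Wz^2+2mpWz-mF .
\]
The equation $\cN[\eta]=0$ is equivalent to
\begin{equation}\label{Wz}
W'=2(F-pWz),\qquad Wz'=Wz(1-z)-\Big(z+\frac mp\Big)(F-pWz).
\end{equation}
Differentiation gives $G'=2(1-z)G$. As $G\to a^2b^2$ at infinity, $G$ is positive. Put $\rho=u/\sqrt G$ and $dr=du/\sqrt W$, so that $\rho'=z\rho$. For the metric
\[
dr^2+\rho^2g_{S^p},
\]
with $g_{S^p}$ the unit round metric, the two equations \eqref{Wz} are \eqref{mu} and the radial component of \eqref{qe}. By the Gauss equation, the definition of $G$ gives the remaining component.

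For a translate of $\eta_+$, measure $r$ from $u=u_0$. Then $u$ is an even analytic function of $r$ with $u_{rr}(0)=(m-1)/(nu_0)$. From $p\rho_r/\rho=(F/u-u_{rr})/u_r$ we see that $\rho$ is odd and analytic, and the formula for $G$ gives $\rho_r(0)=1$. We obtain a complete smooth metric on $\mathbb R^n$, which is B\"ohm's solution. Since $W$ increases, $-p\rho_{rr}/\rho=mu_{rr}/u>0$. Thus $\rho$ is positive and strictly concave, so $0<\rho_r<1$ for $r>0$, and the sectional curvature is positive.

We call $c\in\mathbb R$ \emph{admissible} if $m>m_n$, or if $(n,m)=(3,8)$ and $c<0$. For admissible $c$ there is exactly one model $\eta_c$ with $e^{\alpha_1t}\eta_c\to c$. We denote its data by $W_c$, $I_c$, $\rho_c$, and so on.

\subsection{Two properties of the models}

For a model, define $\varrho>0$ up to a constant factor by $d\log\varrho=dr/\rho$, and put $\Omega=\varrho/\rho$. Then
\[
\Omega^2(dr^2+\rho^2g_{S^p})=d\varrho^2+\varrho^2g_{S^p}
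\]
is flat. The factor $\Omega$ is a smooth function of $u\in I$. This includes $u=u_0$, because $\Omega$ is even in $r$ and $u_{rr}(0)>0$. Set
\[
\zeta=2p(\log\Omega)'=2p\big(\sqrt{G/W}-z\big).
\]

\begin{lem}\label{conf}
Let $c$ be admissible, and let $(M,g,u)$ be a steady $m$-quasi-Einstein manifold with $u(M)\subset I_c$. Then $\zeta_c<m$ wherever $W_c>0$, and there the scalar curvature of $\hat g=\Omega_c(u)^2g$ is
\begin{equation}\label{Rhat}
\hat R=\frac{(m-1)(m-\zeta_c)}{u^2\,\Omega_c^2\,W_c}\,\big(W_c(u)-W\big).
\end{equation}
\end{lem}

\begin{proof}
We drop the index on $\zeta$ and $\Omega$. The formula for a conformal change gives
\[
u^2\Omega^2\hat R=(m-\zeta)F-\big(\zeta'-\zeta+\zeta^2/m_n\big)W .
\]
On the model itself this vanishes, so
\begin{equation}\label{zeta}
(m-\zeta)F_c=\big(\zeta'-\zeta+\zeta^2/m_n\big)W_c .
\end{equation}
These two equations give \eqref{Rhat}.

The inequality $\zeta<m$ is preserved as $t$ increases. For $m>m_n$ this holds because $\zeta=m$ implies $\zeta'=-m(m/m_n-1)<0$. For $m=m_n$ it holds because $\zeta\equiv m$ solves \eqref{zeta}. It remains to check the inequality initially.

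If $c>0$, then $\zeta=m$ at $u_0$ by \eqref{zeta}. Differentiating \eqref{zeta} there gives
\[
(F_c+W_c')\zeta'=-m(m/m_n-1)W_c'<0 .
\]
If $c<0$, then $z$ and $G$, and hence $\zeta$, tend to $0$ as $t\to-\infty$. If $c=0$, then $\zeta=2p(b-1)$ and $m-\zeta=(b-1)((n-2)b-n)>0$.
\end{proof}

\begin{lem}\label{touch}
Let $\tilde W$ be a model with interval $I$. Let $(M,g,u)$ be a steady $m$-quasi-Einstein manifold on which $u$ attains its minimum, with $u(M)\subset I$. If $W\le\tilde W(u)$ everywhere, with equality at some point, then $W\equiv\tilde W(u)$ and $(M,g,u)$ is B\"ohm's solution up to scaling.
\end{lem}

\begin{proof}
On the model, $T=\theta(u)(du\otimes du)^\circ$, where
\[
\theta=-\frac{n(\tilde\eta'+\beta\tilde\eta)}{2pu(1-\tilde\eta)} .
\]
This function is smooth on $I$, since $\eta_+'(0)=-\beta$. On $M$, put $\tilde T=T-\theta(u)(du\otimes du)^\circ$. Then
\begin{gather*}
|T|^2=|\tilde T|^2+2\theta\,T(\nabla u,\nabla u)-\frac pn\theta^2W^2,\\
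T(\nabla u,\nabla u)=\frac12\langle\nabla u,\nabla W\rangle-\frac{(F-pW)W}{nu}.
\end{gather*}
Both $L(\tilde W(u))$ and $\langle\nabla u,\nabla\tilde W(u)\rangle$ are functions of $u$ and $W$ alone. Hence \eqref{key} shows that $w=W-\tilde W(u)$ satisfies
\[
Lw-2\theta\langle\nabla u,\nabla w\rangle=2|\tilde T|^2+\Psi(u,W),
\]
where $\Psi$ is a smooth function on $I\times\mathbb R$ depending only on the model. Applying this on the model gives $\Psi(u,\tilde W(u))=0$. So $\Psi(u,W)$ is a continuous multiple of $w$. By the strong maximum principle $w\equiv0$, and then $\tilde T\equiv0$.

At a minimum point $o$ of $u$ we have $\tilde W(u)=0$. So the model is a translate of $\eta_+$, and $\nabla^2u$ is a positive multiple of $g$ at $o$. Since $W$ is a function of $u$, the geodesics from $o$ are gradient lines of $u$. Since $\tilde T=0$, the level sets are umbilic and have the mean curvature of the model. Thus $\exp_o$ is a local isometry from B\"ohm's solution to $M$ that preserves $u$. It is a covering map and $o$ has only one preimage, so it is an isometry.
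\end{proof}

\section{Ends asymptotic to the round cone}

For tensors on $[t_0,\infty)\times S^p$, let $\cO(\gamma)$ be the class of those whose derivatives of every order are $O(e^{-\gamma't})$ for every $\gamma'<\gamma$. We use repeatedly the following consequence of the interpolation inequalities. If all derivatives of a tensor are bounded, and its $L^2$ norm on $[t,t+1]\times S^p$ is $O(e^{-\gamma't})$ for all $\gamma'<\gamma$, then it belongs to $\cO(\gamma)$.

\begin{lem}\label{normal}
$(M,g,u)$ is asymptotic to the round cone if and only if the following two conditions hold.

(a) $u$ is proper, and $(\{s/2<u<2s\},s^{-2}g,s^{-1}u)$ converges smoothly to the corresponding annulus of the round cone as $s\to\infty$.

(b) $|\nabla^k\eta|+|\nabla^k(uT)|=O(u^{-\epsilon-k})$ for some $\epsilon>0$ and all $k$.

In this case, in the notation of Section 1, the tensors $\eta$, $U$ and $h_t-h$ belong to $\cO(\epsilon)$.
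\end{lem}

\begin{proof}
Definition \ref{ac} implies (a) and (b). Conversely, $WU/u$ is the trace-free part of the restriction of $T$ to the level sets. By (b) and \eqref{z}, $h_t'$ decays exponentially with all its covariant derivatives. So $h_t$ converges smoothly and exponentially (cf.\ \cite[Sections 14 and 17]{Ha}). The limit is round by (a). Now take $r=u/a$.
\end{proof}

For the rest of this section, $(M,g,u)$ is asymptotic to the round cone, and we take $\epsilon<E$.

\subsection{Decay of the nonradial part}

\begin{lem}\label{mp}
Let $S$ be a nonnegative symmetric differential operator on $(S^p,h)$. Suppose that $X\in\cO(\epsilon)$ and $X''+EX'-SX\in\cO(\gamma)$, where $0<\gamma\le E$. Then $X\in\cO(\gamma)$.
\end{lem}

\begin{proof}
Fix $0<\gamma'<\gamma$. Where $Y=\|X(t)\|_{L^2}$ is positive, it satisfies $Y''+EY'\ge-C_0e^{-\gamma't}$. Choose $C$ with $C\gamma'(E-\gamma')>C_0$ and $Ce^{-\gamma't_0}\ge Y(t_0)$. Then $Y-Ce^{-\gamma't}$ has no positive interior maximum and tends to $0$. Hence it is nonpositive.
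\end{proof}

Write $\eta=\bar\eta(t)+x$, where $x$ has mean zero on $(S^p,h)$.

\begin{prop}\label{fast}
$x$, $U$ and $\cN[\bar\eta]$ belong to $\cO(E)$.
\end{prop}

\begin{proof}
Suppose that $x,U\in\cO(\gamma)$ with $\epsilon\le\gamma<E$; this is true for $\gamma=\epsilon$. Let $\gamma_1=\min\{\gamma+\epsilon,E\}$, and write $\simeq$ for equality modulo $\cO(\gamma_1)$. It suffices to show that $x$, $U$ and $\cN[\bar\eta]$ are all $\simeq0$, since we can then iterate.

Separating \eqref{scal} into its mean and its mean-free part, we get
\begin{equation}\label{xeq}
\cN[\bar\eta]\simeq0,\qquad x''+Ex'+(\Delta_h+2E)x\simeq0 .
\end{equation}
We have $d\phi\simeq-a\,dx/2$, and $dz\simeq(E\,dx+dx'/2)/p$ by \eqref{z}. So \eqref{cod} gives
\begin{equation}\label{codl}
\dv_hU\simeq\frac{p-1}{2p}\,d(x'+\ell x),\qquad \ell=\frac{p-2}{p-1}E .
\end{equation}

Let $x_1$ be the component of $x$ along the first spherical harmonics. Their eigenvalue is $pE/(p-1)=2E-\ell$. Their Hessians are multiples of $h$, so their gradients are $L^2$-orthogonal to $\dv_hU$. Therefore
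\[
x_1'+\ell x_1\simeq0,\qquad x_1''+Ex_1'+\ell x_1\simeq0 .
\]
If $p=2$, then $x_1'\simeq0$, and integration from infinity gives $x_1\simeq0$. If $p\ge3$, the two relations give $\ell(\ell-E+1)x_1\simeq0$. Since $0<\ell<E-1$, again $x_1\simeq0$.

On spherical harmonics of degree at least two, $-\Delta_h\ge2(p+1)E/(p-1)>2E$. So Lemma \ref{mp} applies to $x-x_1$. Hence $x\simeq0$, and consequently $d\phi$, $dz$ and $\dv_hU$ are $\simeq0$.

Equation \eqref{ric} now shows first that $\Ric^\circ(h_t)\in\cO(\gamma)$, and then that
\[
U'+EU\simeq\Ric^\circ(h_t).
\]
We differentiate this relation, using \eqref{z} and the formula for the first variation of the Ricci tensor. The terms containing $dz$, $\dv U$ or $(z-1)\Ric^\circ$ are $\simeq0$. The curvature tensor of $h_t$ differs by $\cO(\epsilon)$ from that of $h$, which has constant curvature $b^2$. Hence, as endomorphisms,
\[
U''+EU'\simeq\big(\Ric^\circ(h_t)\big)'\simeq\nabla^*\nabla U+2b^2U .
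\]
Lemma \ref{mp} gives $U\simeq0$.
\end{proof}

\begin{prop}\label{match}
The function $u^{\alpha_1}\eta$ has a finite limit $c$ at infinity. If $c$ is admissible, then
\[
g=\frac{du^2}W+\rho_c(u)^2\,\tilde h_t,\qquad W-W_c(u)\in\cO(\alpha_2),\qquad\tilde h_t-g_{S^p}\in\cO(\alpha_2).
\]
\end{prop}

\begin{proof}
Since $E>\alpha_2$, Proposition \ref{fast} allows us to apply Lemma \ref{lev} to $\bar\eta$. This gives $c$. Applying the same lemma to $\bar\eta-\eta_c$, we get $\eta-\eta_c\in\cO(\alpha_2)$, and so $z-z_c\in\cO(\alpha_2)$. The metrics $\tilde h_t=G_ch_t/a^2$ tend to $b^2h=g_{S^p}$ and satisfy
\[
\tilde h_t'=2(z-z_c)\tilde h_t+2\tilde h_t(U\cdot,\cdot)\in\cO(\alpha_2).
\]
Integration from infinity finishes the proof.
\end{proof}

\subsection{The gradient estimate}

\begin{prop}\label{grad}
Let $c$ be as in Proposition \ref{match}. If $c$ is admissible, then $u(M)\subset I_c$ and $W\le W_c(u)$ on $M$. Otherwise $(n,m)=(3,8)$ and $\eta\ge0$ on $M$.
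\end{prop}

\begin{proof}
By \eqref{bochW}, the function $v=1-W$ satisfies
\[
\Delta v+\frac{m-2}u\langle\nabla u,\nabla v\rangle-\frac{2(m-1)W}{u^2}\,v\le0 .
\]
It is positive near infinity, and hence everywhere by the strong maximum principle. Thus $\eta$ takes values in $(\eta_*,1]$.

Define a function $\Lambda$ on $(\eta_*,1]$ by $\Lambda(0)=0$ and $\Lambda(\eta_{\pm1}(t))=\pm e^{-\alpha_1t}$, where $\eta_{\pm1}$ are the models with $c=\pm1$. If $(n,m)=(3,8)$, put instead $\Lambda=0$ on $[0,1]$. By Lemma \ref{ode}, $\Lambda$ is continuous and nondecreasing. Let
\[
\sigma=u^{\alpha_1}\Lambda(\eta).
\]
For admissible $c'$, the inequality $\sigma\ge c'$ at a point means that $u\in I_{c'}$ and $W\le W_{c'}(u)$ there, and equality corresponds to $W=W_{c'}(u)$.

At infinity $\sigma$ tends to $c$ if $c$ is admissible, and to $0$ otherwise. Suppose that $c'=\inf\sigma$ is smaller than this limit. Then $c'$ is admissible and the infimum is attained. Lemma \ref{touch} gives $\sigma\equiv c'$, a contradiction. So $\sigma$ is bounded below by its limit, which is the assertion.
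\end{proof}

\section{$3d$ manifolds with nonnegative Ricci curvature}

In this section $n=3$ and $m>1$ is arbitrary. Thus $E=m+1$ and $\beta=2E/3$. By \eqref{qe}, the condition $\Ric\ge0$ says that $u$ is convex. In that case $R\ge0$, and so $W\le1$.

\begin{lem}\label{split}
Under the assumptions of Theorem \ref{main}, either alternative (ii) holds or $u$ has exactly one minimum point.
\end{lem}

\begin{proof}
First let $M$ be simply connected, and let $Z\neq\emptyset$ be the set of minimum points. Since $g$ and $u$ are real analytic \cite[Proposition 2.4]{HPW}, a geodesic through two points of $Z$ lies entirely in $Z$. So $Z$ is a complete totally convex submanifold without boundary, of dimension at most $2$. The flow of $-\nabla u$ does not increase distances and converges to a retraction onto $Z$. Hence $Z$ is simply connected.

If $\dim Z=2$, then $\Ric$ vanishes on $TZ$. By the Gauss equation, $Z$ has constant curvature $-R/2=-m(m-1)/(2u^2)<0$. So if $Z$ is not a point, it is a line or a hyperbolic plane. In both cases $M$ contains a line, and $M=Y\times\mathbb R$ by the Cheeger--Gromoll splitting theorem.

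In that case $u$ is positive and affine along the lines, so it is a function on $Y$. There $\nabla^2u=(F/2u)g$. Thus $Y$ is rotationally symmetric about a minimum point, and $dW=F\,du/u$. This gives $1-W=(u/\min u)^{1-m}$, so $Y$ is the Schwarzschild plane.

In general we apply this to the universal cover. If $Z$ is a point, it is fixed by all deck transformations, and the covering is trivial.
\end{proof}

\subsection{Blow-down limits}

\begin{prop}\label{blow}
Suppose that $\Ric\ge0$ and that $u$ has exactly one minimum point $o$. Then $u\ge\delta\,d(o,\cdot)$ for some $\delta>0$, condition (a) of Lemma \ref{normal} holds, and $\eta\ge0$.
\end{prop}

\begin{proof}
Let $r=d(o,\cdot)$. By convexity and $W\le1$, there is $\delta>0$ such that
\[
\delta r\le u\le r+u(o)\quad\text{on }M,\qquad|\nabla u|\ge\delta\quad\text{where }r\ge1 .
\]
The flow of $-\nabla u$ contracts the compact manifold $\{u\le s\}$ to $o$. Hence its boundary $\Sigma_s$ is a $2$-sphere for $s>u(o)$.

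In dimension $3$, $\Ric\ge0$ gives $|{\rm Rm}|\le CR\le Cu^{-2}$. For large $s$, the shape operator of $\Sigma_s$ is bounded by $|\nabla^2u|/\delta\le C/s$. So its Gauss curvature is at most $Cs^{-2}$, and the Gauss--Bonnet theorem gives ${\rm Area}(\Sigma_s)\ge s^2/C$. By the coarea formula, $M$ has Euclidean volume growth.

It follows from \cite{CGT} that the injectivity radius is at least $u/C$. Elliptic regularity for \eqref{qe} and \eqref{mu} in harmonic coordinates then bounds all scale-invariant derivatives of the curvature and of $u$. By Cheeger--Colding \cite{CC}, every blow-down of a manifold with $\Ric\ge0$ and Euclidean volume growth is a metric cone. Thus any sequence $(s_i^{-2}g,s_i^{-1}u)$ with $s_i\to\infty$ subconverges, smoothly away from the vertex, to a solution on a cone $dr^2+r^2k$ over a closed surface $(\Sigma,k)$.

On this cone $\Ric(\partial_r,\partial_r)=0$ and $\delta r\le u\le r$. So $u=rw$ for a positive function $w$ on $\Sigma$. In particular $\Sigma$ is diffeomorphic to a level set of $u$, and hence to $S^2$.

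We identify the cone by the argument for compact quasi-Einstein surfaces (cf.\ \cite{CSW}). If $K$ is the curvature of $k$, the equations read
\[
(K-1)w\,k=m(\nabla^2w+wk),\qquad2(K-1)w^2=m(m-1)(1-w^2-|\nabla w|^2).
\]
Differentiating the second equation and using the first, we find that $(K-1)w^{m+1}$ is constant. The constant is positive, because the first equation gives $\int(K-1)w=m\int w$. The first equation also shows that $\nabla w$ is a conformal vector field. The Kazdan--Warner identity \cite{BE} therefore gives
\[
0=\int_\Sigma\langle\nabla K,\nabla w\rangle=-(m+1)\int_\Sigma\frac{K-1}w|\nabla w|^2 .
\]
So $w$ is constant, and then $K=E$ and $w=a$. Every blow-down is thus the round cone, which proves (a).

In particular $W\to a^2$ at infinity. By convexity, $W$ is nondecreasing along the gradient lines of $u$, and all of these except $o$ tend to infinity. Hence $W\le a^2$.
\end{proof}

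\subsection{The threshold $m=8$}

\begin{prop}\label{small}
Let $m\le8$. Suppose that $\eta\ge0$, that $u\ge\delta\,d(o,\cdot)$ for some point $o$ and some $\delta>0$, and that ${\rm Vol}\,B(o,s)\le Cs^3$ for $s\geq1$. Then $m=8$ and $(M,g,u)$ is B\"ohm's solution up to scaling.
\end{prop}

\begin{proof}
For every real $k$ we have
\begin{equation}\label{power}
Lu^k=ku^{k-2}\big((k+m-1)W+F\big).
\end{equation}
Using this with $k=-\beta$, we rewrite \eqref{key} in terms of $P=u^\beta\eta$:
\begin{equation}\label{P}
\dv(u^{m-2\beta}\nabla P)=-u^{m-\beta}\Big(\frac2{a^2}|T|^2+\frac{\beta(8-m)}{3}\,\frac{W\eta}{u^2}\Big)\le0 .
\end{equation}
Here $m-2\beta=-(m+4)/3$. Let $\xi$ be a cutoff function that equals $1$ on $B(o,s)$, is supported in $B(o,2s)$, and has $|\nabla\xi|\le2/s$. Testing \eqref{P} with $\xi^2/(1+P)$, we obtain
\[
\int\xi^2|\nabla\log(1+P)|^2u^{m-2\beta}\le4\int|\nabla\xi|^2u^{m-2\beta}\le Cs^{-(m+1)/3}.
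\]
So $P$ is constant. It is positive, since $\eta=1$ at a minimum point of $u$. As $W\not\equiv0$, \eqref{P} forces $m=8$. Then $\eta=Pu^{-6}$ is a translate of $\eta_+$, and Lemma \ref{touch} applies.
\end{proof}

\begin{prop}\label{rate}
Under the assumptions of Proposition \ref{blow}, $(M,g,u)$ is asymptotic to the round cone.
\end{prop}

\begin{proof}
We have to verify condition (b) of Lemma \ref{normal}. Let $0<\tau\le1$ and $\psi=u^{\tau-E}$. By \eqref{power} and $W\to a^2$,
\[
u^2\psi^{-1}L\psi+\beta(F+W)\longrightarrow a^2q(\tau)\ge a^2E
\]
at infinity, uniformly in $\tau$. Put
\[
J(s)=\int_{\{u\le s\}}\big(\eta+u^2|T|^2\big)u^{\tau-3}\,dv .
\]
Multiply \eqref{key} by $\psi\,\xi(u/s)\,u^m$, where $\xi$ is a fixed cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and integrate by parts. Since $\eta\ge0$, we get for large $s$
\[
J(s)\le C+C\big(J(2s)-J(s)\big),
\]
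with $C$ independent of $\tau$ and $s$. Equivalently, $J(2s)-C\ge(1+C^{-1})(J(s)-C)$.

On the other hand, $J(s)=O(s^\tau)$ by condition (a). Choosing $\tau$ with $2^\tau<1+C^{-1}$, we conclude that $J(s)\le C$ for all large $s$. So the averages of $\eta$ and $u^2|T|^2$ over $\{s\le u\le2s\}$ are $O(s^{-\tau})$. All their scale-invariant derivatives are bounded by (a), and interpolation gives (b).
\end{proof}

\section{Proofs of the main theorems}

We need the following case of the positive mass theorem of Schoen and Yau, proved in \cite{SY1} for $n=3$ and in \cite{SY2} for all $n$. \emph{Let $(M^n,\hat g)$, $n\ge3$, be complete with nonnegative scalar curvature. Suppose that the complement of a compact set has coordinates $x\in\mathbb R^n$, $|x|>1$, in which $\partial^k(\hat g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})$ for all $k$ and some $\tau>n-2$. Then $(M,\hat g)$ is Euclidean space.} Indeed, this decay makes the mass zero. Orientability need not be assumed, since one can pass to the orientation cover.

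\begin{proof}[Proof of Theorem \ref{cone}]
Let $c$ be the constant in Proposition \ref{match}. If $c$ is not admissible, then $(n,m)=(3,8)$ and $\eta\ge0$ by Proposition \ref{grad}. In this case the theorem follows from Proposition \ref{small}.

Suppose that $c$ is admissible. By Proposition \ref{grad}, the metric $\hat g=\Omega_c(u)^2g$ is defined and smooth on $M$, and $W\le W_c(u)$. Lemma \ref{conf} gives $\hat R\ge0$ wherever $W_c(u)>0$. At the remaining points $\nabla u=0$ and $\Delta u>0$, so they form a nowhere dense set. Hence $\hat R\ge0$ on $M$.

On the end of $M$, Proposition \ref{match} gives
\[
\hat g=\frac{W_c(u)}W\,d\varrho^2+\varrho^2\tilde h_t,
\]
where $W_c(u)/W-1$ and $\tilde h_t-g_{S^p}$ belong to $\cO(\alpha_2)$. Moreover $(\log\varrho)'=\sqrt{G_c/W_c}$ tends to $b$ and has bounded derivatives. In the Cartesian coordinates associated with $\varrho$, the metric $\hat g$ is therefore asymptotically flat of every order $\tau<\alpha_2/b$. By \eqref{roots} we may take $\tau>n-2$.

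The positive mass theorem now shows that $\hat g$ is flat. By \eqref{Rhat} and $\zeta_c<m$, we have $W=W_c(u)$ on the end. Lemma \ref{touch} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (ii) does not hold. By Lemma \ref{split}, $u$ has exactly one minimum point, so Proposition \ref{blow} applies. If $m\le8$, then Bishop's volume comparison and Proposition \ref{small} show that $m=8$ and that $M$ is B\"ohm's solution. If $m>8$, then $M$ is asymptotic to the round cone by Proposition \ref{rate}, and Theorem \ref{cone} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
In alternative (ii) of Theorem \ref{main} the Ricci tensor has a null direction. So $\Ric>0$ implies (i). Conversely, we saw in Section 2 that B\"ohm's solution has positive sectional curvature for $m\ge8$.
\end{proof}

Two questions are not settled by our arguments. The critical point in Theorem \ref{main} is used to obtain compact level sets. The restriction \eqref{range} in Theorem \ref{cone} is used to order the models and to fix the sign in \eqref{Rhat}. We expect that both hypotheses can be removed.

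\begin{conj}
On a $3d$ steady $m$-quasi-Einstein manifold with $\Ric\ge0$, the function $u$ has a critical point.
\end{conj}

\begin{conj}
For all $n\ge3$ and $m>1$, a steady $m$-quasi-Einstein manifold asymptotic to the round cone is B\"ohm's solution up to scaling.
\end{conj}

\end{document}
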